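\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GR}{\textup{GR}}
\newcommand{\ra}[1]{\overset{#1}{\rightarrow}}
\newcommand{\nra}[1]{\overset{#1}{\nrightarrow}}
\newcommand{\eps}{\varepsilon}

\title{Euclidean Gallai-Ramsey and the shape of configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Ramsey configuration is now known to have a monochromatic or rainbow copy in each coloring of a Euclidean space whose dimension is independent of the number of colors. We ask whether the dimension can also be made independent of the shape. For simplices it cannot, even in the classical problem: for every $n$, some triangle has no monochromatic copy in a suitable $9$-coloring of $\E^n$, and some simplex with $900$ vertices has none in a suitable $2$-coloring. Thus the Frankl--R\"odl theorem has no shape-independent version. We show that a family of triangles admits a common dimension for each number of colors exactly when its angles stay away from $\pi$. On the positive side, one absolute dimension forces a monochromatic or rainbow copy of every rectangle, and for a pair of simplices the dimension does not depend on the size or shape of the rainbow one. The colorings come from an explicit corrugation, and the positive results are topological.
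\end{abstract}

\section{Introduction}
\subsection{Background}
Write $\E^n\ra{r}K$ if every $r$-coloring of $\E^n$ contains a monochromatic congruent copy of the finite configuration $K$. Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, we call $K$ \emph{Ramsey} if this holds for each $r$ once $n$ is large. They proved that every Ramsey configuration is \emph{spherical}, that is, contained in a sphere.

Mao, Ozeki and Wang~\cite{MOW} introduced the Gallai-Ramsey variant. Here $\E^n\ra{r}(K_1;K_2)_{\GR}$ means that every $r$-coloring of $\E^n$ contains a monochromatic copy of $K_1$ or a rainbow copy of $K_2$. Cheng and Xu~\cite{CX} discovered that $n$ can often be chosen independently of $r$. They found an absolute dimension for right triangles and for squares, and they asked about all triangles, about all rectangles, and about better bounds on the dimension. Independence of $r$ has since been established for acute triangles and hypercubes~\cite{GST}, all triangles and rectangles~\cite{Fang}, boxes~\cite{Shaw}, simplices~\cite{GSXY}, and finally all Ramsey configurations~\cite{Sagdeev}. The results closest to ours are collected below.

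\begin{theorem}\label{thm:known}
\leavevmode
\begin{itemize}
\item[\textup{(1)}] \textup{\cite{EGMRSS}} $\E^3\ra{2}T$ for every triangle $T$.
\item[\textup{(2)}] \textup{\cite{Fang}} $\E^4\ra{r}(T;T)_{\GR}$ for every triangle $T$ and every $r$.
\item[\textup{(3)}] \textup{\cite{FR86,FR90}} For every simplex $\Delta$ and every $r$ there is $n=n(\Delta,r)$ with $\E^n\ra{r}\Delta$.
\item[\textup{(4)}] \textup{\cite{Sagdeev}} If $K_1$ and $K_2$ are Ramsey, then there is $n=n(K_1,K_2)$ with $\E^n\ra{r}(K_1;K_2)_{\GR}$ for every $r$.
\end{itemize}
\end{theorem}

In (1) and (2), a single dimension serves all shapes. In (3) and (4), the dimension supplied by the proof depends on the shape, and this is so even for rectangles. To our knowledge, it was not known whether any of this dependence is necessary. The classical obstruction does not decide the matter. A nearly collinear triangle is close to a non-spherical set, but the colorings of~\cite{EGMRSS}, which depend on the distance from the origin, avoid it only in a bounded region.

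\subsection{Our contributions}
We show that the dependence is necessary for simplices, determine exactly when it occurs for triangles, and remove it for rectangles.

Throughout, a \emph{simplex} is a finite affinely independent set, a \emph{triangle} is a simplex with three vertices, and a \emph{copy} is a congruent copy. The colors are $1,\dots,r$. We write $\ell_m$ for $\{0,1,\dots,m-1\}\subseteq\E^1$ and $\{t\}$ for the fractional part of a real number $t$. Two configurations are \emph{$\eps$-close} if they have copies $\{x_i\}$ and $\{a_i\}$ in a common Euclidean space with $|x_i-a_i|\le\eps$ for all $i$.

Our main result is that a bounded number of colors suffices to avoid thin simplices in every dimension.

\begin{theorem}\label{thm:thin}
Let $n$ be a positive integer and let $\eps=10^{-20n}$.
\begin{itemize}
\item[\textup{(1)}] If a triangle $T$ has an angle of at least $\pi-\eps$, then $\E^n\nra{39}T$. If $T$ is also isosceles, then $\E^n\nra{9}T$.
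\item[\textup{(2)}] If $K$ is $\eps$-close to $\ell_5$, then $\E^n\nra{5}K$.
\item[\textup{(3)}] If $K$ is $\eps$-close to $\ell_{900}$, then $\E^n\nra{2}K$.
\end{itemize}
\end{theorem}

Every configuration is $\eps$-close to a simplex: move each point by $\eps$ in a new coordinate direction of its own. Hence Theorem~\ref{thm:known}(1) extends neither to nine colors nor to simplices with $900$ vertices, whichever dimension replaces $3$. The same happens to Theorem~\ref{thm:known}(2). Indeed, we may add vertices to the simplex in Theorem~\ref{thm:thin}(2), and an $r$-coloring has no rainbow set of $r+1$ points. This gives the following.

\begin{cor}\label{cor:GR}
For every $n$ and every $k\ge6$ there is a simplex $\Delta$ with $k$ vertices such that $\E^n\nra{5}(\Delta;\Delta)_{\GR}$. Moreover, for every $n$ there is a simplex $\Delta$ with $900$ vertices such that $\E^n\nra{2}(\Delta;K)_{\GR}$ for all $K$ with at least three points.
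\end{cor}

The phenomenon is not restricted to lines. The next result is a stable form of the theorem that Ramsey configurations are spherical.

\begin{theorem}\label{thm:nonspherical}
Let $K$ be a non-spherical configuration with $k$ points. There is $\eps>0$ such that every $\E^n$ has a periodic coloring with fewer than $2(4k)^{k-1}$ colors in which no configuration $\eps^n$-close to $K$ is monochromatic.
\end{theorem}

Rectangles, in contrast, may degenerate at no cost. This answers the question of Cheng and Xu on rectangles with a dimension that depends on neither the number of colors nor the rectangle.

\begin{theorem}\label{thm:rectangle}
There is an absolute constant $n_0$ such that $\E^{n_0}\ra{r}(Q;Q)_{\GR}$ for every rectangle $Q$ and every $r$.
\end{theorem}

For a pair of simplices, only the shape of the monochromatic one matters. The rainbow one may be arbitrarily small and arbitrarily thin.

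\begin{theorem}\label{thm:rainbow}
For every simplex $A$ and every $k$ there is $n=n(A,k)$ such that $\E^n\ra{r}(A;B)_{\GR}$ for every simplex $B$ with $k$ vertices and every $r$.
\end{theorem}

For triangles, our two methods together give a characterization.

\begin{theorem}\label{thm:dichotomy}
For a family $\mathcal T$ of triangles, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The angles of the triangles in $\mathcal T$ are bounded away from $\pi$.
\item[\textup{(b)}] For every $k$ there is $n$ such that $\E^n\ra{r}(T;B)_{\GR}$ for all $T\in\mathcal T$, all simplices $B$ with $k$ vertices, and all $r$.
\item[\textup{(c)}] For every $r$ there is $n$ such that $\E^n\ra{r}T$ for all $T\in\mathcal T$.
\item[\textup{(d)}] There is $n$ such that $\E^n\ra{39}T$ for all $T\in\mathcal T$.
\end{itemize}
\end{theorem}

Section~\ref{sec:corrugation} develops the corrugation method and proves Theorems~\ref{thm:thin} and~\ref{thm:nonspherical}. The topological proofs of Theorems~\ref{thm:rectangle}, \ref{thm:rainbow} and~\ref{thm:dichotomy} occupy Section~\ref{sec:positive}. Section~\ref{sec:remarks} lists what remains open.

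\section{The corrugation method}\label{sec:corrugation}
The colorings in~\cite{EGMRSS} work because $|x|^2$ has the same second derivative in every direction. They are unstable because its gradient is unbounded. We would like a function with nearly the same Hessian and with bounded gradient. No such function exists on the whole space. However, we will cover $\E^n$ by a sequence of crumpled slabs, each meeting only its two neighbors and each carrying such a function. Since the slabs are linearly ordered, combining their colorings costs a factor of two in every dimension.

The construction adds one oscillation for each coordinate, with rapidly increasing frequencies. This idea is borrowed from the corrugations of Nash~\cite{Nash} and Kuiper~\cite{Kuiper}. Below, $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{lem:hessian}
Let $M\ge10$ be an integer. For $x\in\E^n$ put $c_i=\cos(M^{2i}x_i)$ and $s_i=\sin(M^{2i}x_i)$, and define
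\[
v=2\sum_{i=1}^n M^{-i}c_i,\qquad g=-\sum_{i=1}^n M^{-3i}c_i,\qquad
f=\frac12\sum_{i=1}^n M^{-4i}c_i^2+2\sum_{1\le j<i\le n}M^{-3i-j}c_ic_j .
\]
Then at every point
\[
\|\nabla^2f+v\,\nabla^2g-I\|\le\frac{6}{M-1}.
\]
Moreover, $|v|\le\frac12$, $|\nabla v|\le4M^n$, $|\nabla f|\le1$, $|\nabla g|\le1$ and $\|\nabla^2g\|\le M^n$.
\end{lemma}

\begin{proof}
The matrix $\nabla^2g$ is diagonal with entries $M^ic_i$. Differentiation gives
\begin{align*}
v\,\partial_i^2g&=2c_i^2+2\sum_{j<i}M^{i-j}c_ic_j+2\sum_{j>i}M^{i-j}c_ic_j,\\
\partial_i^2f&=1-2c_i^2-2\sum_{j<i}M^{i-j}c_ic_j-2\sum_{j>i}M^{3(i-j)}c_ic_j,\\
\partial_i\partial_jf&=2M^{-|i-j|}s_is_j\qquad(i\ne j).
\end{align*}
The large terms cancel. The symmetric matrix $\nabla^2f+v\nabla^2g-I$ therefore has diagonal entries $2\sum_{j>i}(M^{i-j}-M^{3(i-j)})c_ic_j$, each at most $2/(M-1)$ in absolute value. The absolute values of the other entries in a row sum to at most $4/(M-1)$. The norm of a symmetric matrix is at most its largest absolute row sum, which proves the first assertion.

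The remaining bounds follow from $|v|\le2/(M-1)$, $|\partial_iv|\le2M^i$, $|\partial_ig|\le M^{-i}$ and
\[
|\partial_if|\le M^{-2i}+2\sum_{j<i}M^{-i-j}+2\sum_{j>i}M^{i-3j}\le M^{-i}.\qedhere
\]
\end{proof}

Near a level set of $v$ we may replace the coefficient $v$ by a constant. After rescaling, this produces the slabs and their functions.

\begin{prop}\label{prop:slabs}
Let $M\ge10$ be an integer and let $L=4M^{2n+2}$. There are functions $V$ and $\varphi_j$ $(j\in\Z)$ on $\E^n$, periodic with respect to a common lattice, such that $V$ is $(4/M)$-Lipschitz and the following holds. If $|V(x_0)-j|\le2$, the points $x_1,\dots,x_s$ lie within distance $M/4$ of $x_0$, and $\alpha_0+\dots+\alpha_s=0$, then
\begin{equation}\label{eq:key}
\Bigl|\sum_i\alpha_i\varphi_j(x_i)-\sum_i\alpha_i|x_i-x_0|^2\Bigr|
\le L\Bigl|\sum_i\alpha_ix_i\Bigr|+\frac{10}{M}\sum_i|\alpha_i|\,|x_i-x_0|^2 .
\end{equation}
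\end{prop}

\begin{proof}
Put $\gamma=M^{-n-1}$ and $\delta=M^{-2n-2}$, and let
\[
V(x)=\gamma^{-1}v(\delta x),\qquad \varphi_j(x)=2\delta^{-2}\bigl(f(\delta x)+j\gamma\,g(\delta x)\bigr).
\]
These functions have period $2\pi/\delta$ in each coordinate, and $|\nabla V|\le4M^n\delta/\gamma=4/M$. Wherever $|V-j|\le3$, Lemma~\ref{lem:hessian} gives
\[
\|\nabla^2\varphi_j-2I\|\le\frac{12}{M-1}+6\gamma M^n\le\frac{20}{M}.
\]
This applies on the whole ball of radius $M/4$ about $x_0$. By Taylor's theorem, for $|y|\le M/4$,
\[
\bigl|\varphi_j(x_0+y)-\varphi_j(x_0)-\nabla\varphi_j(x_0)\cdot y-|y|^2\bigr|\le\frac{10}{M}|y|^2.
\]
Also $|j\gamma|\le\frac12+2\gamma\le1$, so $|\nabla\varphi_j(x_0)|\le4/\delta=L$. Taking $y=x_i-x_0$ and summing with weights $\alpha_i$ proves~\eqref{eq:key}.
\end{proof}

Since $\sum_i\alpha_i=0$, every quantity in~\eqref{eq:key} other than $\sum_i\alpha_i\varphi_j(x_i)$ depends only on the congruence class of $(x_0,\dots,x_s)$. We call $\Omega_j=\{x:|V(x)-j|<3/4\}$ the $j$th \emph{slab}.

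\begin{lemma}\label{lem:glue}
Let $\mathcal K$ be a family of configurations of diameter at most $M/10$. Suppose that each $\Omega_j$ has an $r$-coloring $\chi_j$ with no monochromatic copy of a member of $\mathcal K$. Then $\E^n$ has a $(2r-1)$-coloring with the same property. It is periodic if each $\chi_j$ is a function of $\varphi_j$.
\end{lemma}

\begin{proof}
If there is $j$ with $x\in\Omega_j$ and $\chi_j(x)\ne r$, take the least such $j$ and give $x$ the color $(j\bmod2,\chi_j(x))$. Give all other points one further color $*$.

On a copy of a member of $\mathcal K$, the function $V$ varies by at most $2/5$. Its values on two distinct slabs of equal parity differ by more than $1/2$. So if the copy is monochromatic in a color other than $*$, all its points use the same $j$, and it is monochromatic under $\chi_j$. Suppose instead that it has color $*$. Let $j$ be an integer nearest to the midpoint of the range of $V$ on the copy. Then $|V-j|\le7/10$ on the copy, so it lies in $\Omega_j$ and has color $r$ under $\chi_j$. Both cases are impossible.
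\end{proof}

For the proof of Theorem~\ref{thm:thin} we fix $M=10^4$. Then $L\eps\le4\cdot10^{-4}$.

\subsection{Triangles: Proof of Theorem~\ref{thm:thin}(1)}
Scale $T$ so that the sides at its largest angle have lengths $a$ and $b$ with $a+b=1$. A copy of $T$ consists of $x_0$, $x_1=x_0+au_1$ and $x_2=x_0+bu_2$, where $u_1,u_2$ are unit vectors with $|u_1+u_2|\le\eps$. If the copy lies in $\Omega_j$, apply~\eqref{eq:key} with $\alpha_1=1/a$ and $\alpha_2=1/b$. We find that
\[
S=\frac{\varphi_j(x_1)-\varphi_j(x_0)}{a}+\frac{\varphi_j(x_2)-\varphi_j(x_0)}{b}
\]
satisfies $|S-1|\le L\eps+10/M<1/100$.

Color $\Omega_j$ by the pair $\bigl(\lfloor4\{\varphi_j/(2a)\}\rfloor,\lfloor5\{\varphi_j/(2b)\}\rfloor\bigr)$. On a monochromatic copy, the two terms of $S$ are within $1/2$ and $2/5$, respectively, of even integers. Then $S$ is within $9/10$ of an even integer, a contradiction. We used $20$ colors, so Lemma~\ref{lem:glue} gives $\E^n\nra{39}T$.

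If $T$ is isosceles, then $a=b=1/2$. The five colors $\lfloor5\{\varphi_j\}\rfloor$ already force $S$ to be within $4/5$ of an even integer. Hence $\E^n\nra{9}T$.\qed

\subsection{Lines: Proof of Theorem~\ref{thm:thin}(2) and (3)}
Let $x_0,\dots,x_{m-1}$ be a copy in $\E^n$ of a configuration $\eps$-close to $\ell_m$, where $m\le900$. Then $|x_{i-1}-2x_i+x_{i+1}|\le4\eps$, and $|x_{i-1}-x_i|^2+|x_{i+1}-x_i|^2$ is within $10\eps$ of $2$. If $|V-j|\le2$ on the copy, then~\eqref{eq:key} with base point $x_i$ gives
\begin{equation}\label{eq:second}
\bigl|\varphi_j(x_{i-1})-2\varphi_j(x_i)+\varphi_j(x_{i+1})-2\bigr|\le4L\eps+10\eps+\frac{30}{M}<\frac1{200}.
\end{equation}
Thus, as for the spherical colorings of lines in~\cite{EGMRSS}, the problem becomes one about sequences with nearly constant second differences.

For (2), color $\Omega_j$ by $\lfloor3\{\varphi_j/8\}\rfloor$. On a monochromatic copy, the numbers $\tau_i=\{\varphi_j(x_i)/8\}$ lie in a half-open interval of length $1/3$. The second differences $D_i=\tau_{i-1}-2\tau_i+\tau_{i+1}$ lie in $(-2/3,2/3)$. By~\eqref{eq:second} they are congruent modulo $1$ to numbers in $(1/6,1/3)$, so they belong to $(1/6,1/3)$. But then
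\[
\tfrac23>\tau_0-2\tau_2+\tau_4=D_1+2D_2+D_3>\tfrac23 .
\]
So three colors suffice on each slab, and Lemma~\ref{lem:glue} proves (2).

For (3), call a real number \emph{red} if its fractional part is less than $1/2$, and \emph{blue} otherwise.

\begin{claim}\label{cl:fast}
If all second differences of a real sequence lie in $(1/9,1/6)$, then any seven consecutive terms include both colors.
\end{claim}

\begin{poc}
Suppose not. After adding $1/2$ to all terms if necessary, seven consecutive terms have fractional parts $\tau_0,\dots,\tau_6\in[0,1/2)$. Each second difference $D_i$ of these lies in $(-1,1)$. Hence either $D_i\in(1/9,1/6)$ or $D_i<-5/6$. If the latter occurs, we may assume $i\le3$ by reversing the sequence, and then
\[
\tau_{i+2}=D_{i+1}+2D_i+3\tau_i-2\tau_{i-1}<\tfrac16-\tfrac53+\tfrac32=0,
\]
which is impossible. So $1>\tau_0-2\tau_3+\tau_6=D_1+2D_2+3D_3+2D_4+D_5>1$, a contradiction.
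\end{poc}

\begin{claim}\label{cl:slow}
If all second differences of $t_0,\dots,t_{899}$ lie in $(1/810,1/790)$, then there are seven consecutive red terms and seven consecutive blue terms.
\end{claim}

\begin{poc}
Put $d_i=t_{i+1}-t_i$. Since $d_{810}-d_0>1$, there are $h\le810$ and $z\in\Z$ with $0\le d_h-z<1/790$. Replacing $t_i$ by $t_i-zi$ changes no color, so assume $z=0$. For $0\le l\le52$ we have $l/810\le d_{h+l}<53/790<1/14$. Between the indices $h$ and $h+53$, the sequence therefore increases by at least $1378/810>3/2$, in steps shorter than $1/14$. It crosses an entire red interval and an entire blue interval of length $1/2$, and it has at least seven consecutive terms in each.
\end{poc}

Put $\psi_j=\varphi_j/14$ for even $j$ and $\psi_j=\varphi_j/1600$ for odd $j$. Give $x\in\E^n$ the color of the number $\psi_{\lfloor V(x)\rfloor}(x)$. On a copy $x_0,\dots,x_{899}$ of $K$, the function $V$ varies by at most $2/5$, so its values lie in some $[j,j+2)$. Thus~\eqref{eq:second} holds for both $j$ and $j+1$. One of the sequences $(\psi_j(x_i))_i$ and $(\psi_{j+1}(x_i))_i$ satisfies Claim~\ref{cl:fast}, and the other satisfies Claim~\ref{cl:slow}. Hence there is an index at which both sequences are red, and an index at which both are blue. Every $x_i$ takes its color from one of the two sequences, so the copy is not monochromatic.\qed

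\subsection{Non-spherical configurations: Proof of Theorem~\ref{thm:nonspherical}}
Write $K=\{a_0,\dots,a_{k-1}\}$. As $K$ is not spherical, $|x|^2$ does not agree on $K$ with an affine function. Hence, as in~\cite{EGMRSS}, there are reals $\alpha_i$ with
\[
\sum_i\alpha_i=0,\qquad\sum_i\alpha_ia_i=0,\qquad\sum_i\alpha_i|a_i-a_0|^2=\tfrac12 .
\]
Put $R=\operatorname{diam}K+2$, and choose an integer $M\ge10R$ with $10R^2\sum_i|\alpha_i|\le M/8$. Let $\eps<1$, and let $x_0,\dots,x_{k-1}\in\Omega_j$ be $\eps^n$-close to $K$. Then $|\sum_i\alpha_ix_i|$ and $|\sum_i\alpha_i|x_i-a|^2-\frac12|$, with $a=x_0$, are both $O_K(\eps^n)$. Since $L\eps^n=4M^2(M^2\eps)^n$, we can choose $\eps$, depending only on $K$, so that~\eqref{eq:key} yields
\[
\Bigl|\sum_{i=1}^{k-1}\alpha_i\bigl(\varphi_j(x_i)-\varphi_j(x_0)\bigr)-\frac12\Bigr|<\frac14
\]
for every $n$. Color $\Omega_j$ by the vector $(\lfloor4k\{\alpha_i\varphi_j\}\rfloor)_{i=1}^{k-1}$. If the points were monochromatic, the sum above would be within $1/4$ of an integer, a contradiction. Lemma~\ref{lem:glue} completes the proof.\qed

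\section{Proofs of Theorems~\ref{thm:rectangle}, \ref{thm:rainbow} and~\ref{thm:dichotomy}}\label{sec:positive}
We turn an arbitrary coloring into a continuous map by averaging it over a fine net, and then apply a theorem of Borsuk--Ulam type. Topology was applied to distance graphs on spheres by Lov\'asz~\cite{Lovasz}, and recently to spherical Ramsey theorems by P\'alv\"olgyi~\cite{Palvolgyi}. The use of group orbits below follows the treatment of continuous maps by Bukh and Karasev~\cite{BK}.

A net only gives approximate distances. The following lemma corrects them in a number of extra dimensions that does not depend on the size of the net. We may therefore take the net as fine as the shape requires.

\begin{lemma}\label{lem:exact}
Let $H$ be a finite graph of maximum degree at most $D$, where $D\ge1$, and let $\kappa>0$. Suppose that each edge $uu'$ carries a real number $t_{uu'}$ with $|t_{uu'}|\le\kappa/D$. Then there are vectors $w_u\in\E^{4D^2}$ such that $|w_u|^2=\kappa$ for every vertex $u$, and $w_u\cdot w_{u'}=t_{uu'}$ for every edge $uu'$.
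\end{lemma}

\begin{proof}
Greedily assign one of $2D^2$ coordinates to each edge, so that two edges that meet or are joined by an edge get different coordinates. Assign one of $D+1$ further coordinates to each vertex, so that adjacent vertices get different coordinates. In the coordinate of the edge $uu'$, let $w_u$ and $w_{u'}$ have entries of absolute value $|t_{uu'}|^{1/2}$ with product $t_{uu'}$. These entries contribute at most $\kappa$ to $|w_u|^2$. Use the coordinate of $u$ to make $|w_u|^2=\kappa$, and let all other entries be zero. For an edge $uu'$, the only coordinate in which both $w_u$ and $w_{u'}$ can be nonzero is that of $uu'$.
\end{proof}

Given a compact set $X\subseteq\E^s$ and $\eta>0$, an \emph{$\eta$-net} is a maximal set $\Gamma\subseteq X$ whose points are at mutual distance at least $\eta$. By comparing volumes, every ball of radius $4\eta$ contains at most $9^s$ points of $\Gamma$. We say that $p\in\Gamma$ is \emph{near} $x\in X$ if $|x-p|<2\eta$. Define weights $\lambda_p(x)$ proportional to $\max\{0,2\eta-|x-p|\}$ and summing to $1$ over $p\in\Gamma$. They are continuous in $x$, and $\lambda_p(x)>0$ exactly when $p$ is near $x$.

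\subsection{Rectangles: Proof of Theorem~\ref{thm:rectangle}}
Let $Q$ have sides $a\le b$. We work in a product of three spaces.

In the first factor $\E^6$, choose $u$ with $|u|=a$. Choose $v_1,\dots,v_5$ orthogonal to $u$, of norm $b$ and at mutual distance $a$. This is possible because a regular simplex of side $a$ has circumradius less than $a$. Put $Z=\{0,u\}+\{0,v_1,\dots,v_5\}$. The $26$ pairs $\{0,u\}$, $\{v_i,v_i+u\}$, $\{v_i,v_l\}$ and $\{v_i+u,v_l+u\}$ have length $a$, and we call them the \emph{short edges} of $Z$. The device of letting part of a copy range over a regular simplex appears in~\cite{GST}.

\begin{claim}\label{cl:block}
Every coloring of $Z$ has a monochromatic short edge or a rainbow copy of $Q$.
\end{claim}

\begin{poc}
Suppose that no short edge is monochromatic. Then at most two of the points $v_i$, and at most two of the points $v_i+u$, share a color with $0$ or $u$. For a remaining index $i$, the rectangle $\{0,u,v_i,v_i+u\}$ is rainbow.
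\end{poc}

In the second factor $\E^{156}$, take a regular simplex $Y$ of side $b$ with $157$ vertices. A \emph{type} is a pair $(e,Y')$, where $e$ is a short edge and $Y'$ is a $7$-element subset of $Y$. Let $q$ be $14$ times the number of types, and let $D=2\cdot9^{q+1}$.

For the third factor, let $\Gamma$ be an $\eta$-net of the unit sphere $\mathbb S^q\subseteq\E^{q+1}$, where $\eta<1/4$. Call two distinct points $p,p'\in\Gamma$ \emph{close} if $|p-p'|<4\eta$, and \emph{opposite} if $|p+p'|<4\eta$. No pair is both, and these pairs form a graph of maximum degree at most $D$. Put $\beta=\frac12\sqrt{b^2-a^2}$ and
\[
t_{pp'}=\tfrac12\beta^2|p-p'|^2\ \text{ for close pairs},\qquad
t_{pp'}=-\tfrac12\beta^2|p+p'|^2\ \text{ for opposite pairs}.
\]
If $\eta$ is small enough, Lemma~\ref{lem:exact} applies with $\kappa=a^2/2$. The points $P(p)=(\beta p,w_p)$ then satisfy
\[
|P(p)-P(p')|^2=\beta^2|p-p'|^2+a^2-2t_{pp'}=
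\begin{cases}a^2&\text{for close pairs,}\\ b^2&\text{for opposite pairs.}\end{cases}
\]
The set $Z\times Y\times P(\Gamma)$ lies in dimension $n_0=6+156+(q+1)+4D^2$, which is an absolute constant.

Suppose that a coloring of this set has no monochromatic or rainbow copy of $Q$. Fix $p\in\Gamma$. By Claim~\ref{cl:block}, each layer $Z\times\{y\}\times\{P(p)\}$ has a monochromatic short edge. As $157>6\cdot26$, there is a type $(e,Y')$ such that $e$ is monochromatic in the layer of every $y\in Y'$. Assign one such type to $p$, and let $c_y(p)$ be the color of $e$ in the layer of $y$. The seven colors $c_y(p)$ are distinct, since the copies of $e$ in two layers form a copy of $Q$.

\begin{claim}\label{cl:hamming}
Let $p$ and $p'$ have the same type $(e,Y')$, and let $I=\{y\in Y':c_y(p)\ne c_y(p')\}$. If $p,p'$ are opposite, then $I=Y'$. If they are close, then $|I|\le3$.
\end{claim}

\begin{poc}
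If $p,p'$ are opposite, then $e\times\{y\}\times\{P(p),P(p')\}$ is a copy of $Q$, so it is not monochromatic. Now let $p,p'$ be close, and fix $z\in e$. For distinct $y,y'\in I$, the set $\{z\}\times\{y,y'\}\times\{P(p),P(p')\}$ is a copy of $Q$ whose four sides are all bichromatic. It is not rainbow, so $c_y(p)=c_{y'}(p')$ or $c_{y'}(p)=c_y(p')$. For each $y$, at most one $y'$ satisfies $c_y(p)=c_{y'}(p')$. Hence $\binom{|I|}{2}\le|I|$, that is, $|I|\le3$.
\end{poc}

Fix a type $\tau=(e,Y')$ and $y\in Y'$. For $x\in\mathbb S^q$, let $m(x)$ be the sum of $\lambda_p(x)$ over all $p$ of type $\tau$, and let $m_c(x)$ be the part of this sum with $c_y(p)=c$. Put
\[
h_c(x)=\max\{0,\,2m_c(x)-m(x)\}.
\]
At each $x$, at most one color $c$ has $h_c(x)>0$. The two functions $\sum_ch_c$ and $\sum_cc\,h_c$, taken over all $\tau$ and $y$, define a continuous map $F:\mathbb S^q\to\R^q$. By the Borsuk--Ulam theorem, $F(x)=F(-x)$ for some $x$.

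Let $\tau=(e,Y')$ be the type of some point near $x$. Sample $p$ and $p'$ independently among the points of type $\tau$, with probabilities proportional to the weights at $x$. They are equal or close. By Claim~\ref{cl:hamming}, there is a fixed $y\in Y'$ for which $c_y(p)=c_y(p')$ with probability at least $4/7$. Some color $c$ therefore occurs as $c_y(p)$ with probability at least $4/7$, so $h_c(x)>0$ for this $\tau$ and $y$. The two corresponding coordinates of $F$ determine $c$, and hence $h_c(-x)>0$ too. We obtain points $p$ near $x$ and $p'$ near $-x$, both of type $\tau$, with $c_y(p)=c_y(p')$. They are opposite, which contradicts Claim~\ref{cl:hamming}.\qed

\subsection{Simplices: Proof of Theorem~\ref{thm:rainbow}}
We use the Borsuk--Ulam theorem for finite $2$-groups. It is a special case of results in~\cite{Bartsch,CM}, and we quote it from~\cite[Section~3]{DK}.

\begin{lemma}[\cite{Bartsch,CM,DK}]\label{lem:BU}
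Let $G$ be a finite $2$-group and let $W$ be a finite-dimensional real representation of $G$. There is $s=s(G,W)$ such that every continuous equivariant map from an $s$-connected free $G$-space to $W$ takes a value fixed by $G$.
\end{lemma}

Let $G\subseteq O(d)$ be a finite group. Call a configuration $A=\{a_1,\dots,a_m\}$ \emph{$G$-admissible} if, for arbitrarily small $\kappa>0$, there are $z\in\E^d$ and distinct $g_1,\dots,g_m\in G$ with
\begin{equation}\label{eq:admissible}
|a_i-a_l|^2=|g_iz-g_lz|^2+2\kappa\qquad(i\ne l).
\end{equation}
We will repeatedly use a fact familiar from~\cite{FR90}. If the squared distances of a simplex are all decreased by the same small amount, they are still the squared distances of a simplex, because positive definiteness of the Gram matrix is an open condition.

\begin{prop}\label{prop:group}
For every finite $2$-group $G\subseteq O(d)$ and every $k\ge2$ there is $n$ such that $\E^n\ra{r}(A;B)_{\GR}$ for every $G$-admissible $A$, every simplex $B$ with $k$ vertices, and every $r$.
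\end{prop}

\begin{proof}
Put $q=k(2k-2)$. Let $X$ be the Stiefel manifold of $N\times d$ matrices with orthonormal columns, viewed as a subset of $\E^{Nd}$. It is $(N-d-1)$-connected, and $G$ acts on it freely and isometrically by right multiplication. Given a continuous $F:X\to\R^q$, the map $x\mapsto(F(xg))_{g\in G}$ is equivariant for the permutation action on $(\R^q)^G$. By Lemma~\ref{lem:BU}, we can fix $N=N(G,k)$ so that every such $F$ is constant on some orbit. Let $D=(k+|G|)9^{Nd}$ and $n=N+(k-1)+4D^2$.

Write $B=\{b_1,\dots,b_k\}$. Choose $\kappa$, $z$ and $g_1,\dots,g_m$ as in~\eqref{eq:admissible}, with $\kappa$ so small that there are $b_1',\dots,b_k'\in\E^{k-1}$ satisfying $|b'_j-b'_{j'}|^2=|b_j-b_{j'}|^2-2\kappa$ for $j\ne j'$. Let $\Gamma$ be an $\eta$-net of $X$. Define a graph on $\Gamma\times\{1,\dots,k\}$ with two kinds of edges.
\begin{itemize}
\item Join $(p,j)$ to $(p',j')$ if $j\ne j'$ and $|p-p'|<4\eta$. Give this edge the value $t=\frac12|pz-p'z|^2$.
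\item Join $(p,j)$ to $(p',j)$ if $|pg-p'|<4\eta$ for some $g\in G\setminus\{1\}$. Give this edge the value $t=\frac12\bigl(|pz-p'z|^2-|z-gz|^2\bigr)$.
\end{itemize}
For small $\eta$, edges of the second kind are not loops and determine $g$ uniquely. Exchanging their ends replaces $g$ by $g^{-1}$ and does not change $t$. The maximum degree is at most $D$. Since $|pz-pgz|=|z-gz|$, all values $t$ tend to zero uniformly as $\eta\to0$. We may thus apply Lemma~\ref{lem:exact} and set
\[
P(p,j)=(pz,\;b'_j,\;w_{(p,j)})\in\E^n .
\]
Edges of the first kind have squared length $|b_j-b_{j'}|^2$, and edges of the second kind have squared length $|z-gz|^2+2\kappa$. For every $x\in X$ this has two consequences.
\begin{itemize}
\item[(i)] If $p_1,\dots,p_k$ are near $x$, then $P(p_1,1),\dots,P(p_k,k)$ form a copy of $B$.
\item[(ii)] If $p_i$ is near $xg_i$ for each $i$, then $P(p_1,j),\dots,P(p_m,j)$ form a copy of $A$ for every $j$.
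\end{itemize}
For (ii), note that $|p_ig_i^{-1}g_l-p_l|<4\eta$ and $|z-g_i^{-1}g_lz|=|g_iz-g_lz|$.

Now let $\chi$ be an $r$-coloring of $\E^n$. Define $F:X\to\R^q$ by the moments
\[
F_{j,s}(x)=\sum_{p\in\Gamma}\lambda_p(x)\,\chi(P(p,j))^s\qquad(1\le j\le k,\ 1\le s\le2k-2),
\]
and choose $x$ with $F(xg)=F(x)$ for all $g\in G$. Let $S_j(x)$ be the set of colors $\chi(P(p,j))$ with $p$ near $x$. If $|S_j(x)|\ge k$ for all $j$, we can greedily choose distinct colors in (i) and obtain a rainbow copy of $B$.

Otherwise, fix $j$ such that $S=S_j(x)$ has fewer than $k$ elements, and fix $c\in S$. Every polynomial in $\chi(P(p,j))$ of degree at most $2k-2$ has the same weighted average at $xg$ as at $x$. The polynomial $\prod_{c'\in S}(t-c')^2$ has average zero, so $S_j(xg)\subseteq S$. The polynomial $\prod_{c'\in S\setminus\{c\}}(t-c')^2$ has positive average, so $c\in S_j(xg)$. This holds for every $g$, and (ii) gives a copy of $A$ in color $c$.
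\end{proof}

It remains to show that every simplex $A=\{a_1,\dots,a_m\}$ is $G$-admissible for some finite $2$-group $G$. The argument is a version of the embeddings of simplices in~\cite{FR90,BK,Karamanlis}.

Choose $\kappa_0>0$ and points in $\E^{m-1}$ with squared distances $|a_i-a_l|^2-\kappa_0$. Put $\xi=\kappa_0/(10m)$. Wrap each coordinate axis around a circle of large radius, and then round to the vertices of an inscribed regular $2^t$-gon with $t$ large. This yields points $a_1',\dots,a_m'$ in one orbit of the rotation group $(\Z/2^t\Z)^{m-1}$, with every squared distance changed by at most $\xi$. For $0<2\kappa\le\xi$, the numbers
\[
e_{il}=|a_i-a_l|^2-|a_i'-a_l'|^2-2\kappa
\]
lie in $[\kappa_0-2\xi,\kappa_0+\xi]$. Set $E=\kappa_0+\xi$, $s_{il}=(E-e_{il})/2\ge0$ and $s_i=E/2-\sum_{l\ne i}s_{il}>0$. Use one new coordinate for each index and one for each unordered pair of indices. Let $a_i''$ have entry $\sqrt{s_i}$ in coordinate $i$, entry $\sqrt{s_{il}}$ in coordinate $\{i,l\}$ for each $l\ne i$, and zeros elsewhere. Then $|a_i''-a_l''|^2=E-2s_{il}=e_{il}$. The points $a_i''$ are vertices of a possibly degenerate box, so after a translation they lie in one orbit of the group of coordinate sign changes. Hence the points $(a_i',a_i'')$ verify~\eqref{eq:admissible} for the product of the two groups. This product is a $2$-group that does not depend on $\kappa$, and Proposition~\ref{prop:group} applies.\qed

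\subsection{Families of triangles: Proof of Theorem~\ref{thm:dichotomy}}
Taking $k=r+1$ shows that (b) implies (c), and (c) contains (d). By Theorem~\ref{thm:thin}(1), (d) implies (a).

Assume (a). Choose a power of two $m\ge4$ such that all angles in $\mathcal T$ are less than $\pi-\pi/m$. In $\E^3$ take unit vectors $e_1,e_2$ at angle $\pi/m$ and a unit vector $e_3$ orthogonal to both. Let $\sigma_i$ be the reflection in $e_i^\perp$. These reflections generate a group $G$ of order $4m$, the product of a dihedral group and $\Z/2\Z$. By Proposition~\ref{prop:group}, it suffices to show that each $T\in\mathcal T$ is $G$-admissible.

Decrease the squared sides of $T$ by $2\kappa$. For small $\kappa$, the resulting triangle has largest angle $\theta\in[\pi/3,\pi-\pi/m]$. Let $a$ and $b$ be the sides at this angle, and put
\[
\mu_1=\frac{a\cos\theta}{\cos(\pi/m)},\qquad\mu_2=b,\qquad\mu_3=\sqrt{a^2-\mu_1^2},
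\]
where $\mu_3$ is real because $|\cos\theta|\le\cos(\pi/m)$. As $e_1,e_2,e_3$ are linearly independent, there is $z$ with $-2z\cdot e_i=\mu_i$ for all $i$. Then
\[
\sigma_1\sigma_3z-z=\mu_1e_1+\mu_3e_3,\qquad\sigma_2z-z=\mu_2e_2.
\]
These vectors have lengths $a$ and $b$ and inner product $ab\cos\theta$. Thus~\eqref{eq:admissible} holds with the elements $1$, $\sigma_1\sigma_3$ and $\sigma_2$, and (b) follows.\qed

\section{Concluding remarks}\label{sec:remarks}
The number of colors can always be removed from the Gallai-Ramsey dimension of a Ramsey configuration, but we have seen that the shape cannot. Our results leave the following questions unresolved.
\begin{itemize}
\item One dimension gives $(\Delta;\Delta)_{\GR}$ for all simplices with $k$ vertices when $k=3$, and none does when $k\ge6$. We do not know the answer for $k=4$ and $k=5$. Similarly, the least $r$ for which no dimension gives $\E^n\ra{r}T$ for all triangles $T$ lies between $3$ and $9$.
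\item If $T$ has largest angle $\pi-\theta$ and $\E^n\ra{39}T$, then $n>\frac1{20}\log_{10}(1/\theta)$. We have no matching upper bound. Is the true order logarithmic in $1/\theta$ for each fixed $r\ge39$?
\item The constant in Theorem~\ref{thm:rectangle} is enormous, and it would be good to find a small one. Our proof also does not cover boxes with three or more side lengths. Does their dimension depend only on the number of vertices?
\item For families of simplices with a given number of vertices, Theorem~\ref{thm:nonspherical} gives an obstruction to a common dimension and Proposition~\ref{prop:group} gives a sufficient condition. A characterization in the spirit of Theorem~\ref{thm:dichotomy} is open already for tetrahedra.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bartsch} T.~Bartsch. On the existence of Borsuk--Ulam theorems. \emph{Topology}, 31:533--543, 1992.
\bibitem{BK} B.~Bukh and R.~Karasev. Suborbits in Knaster's problem. \emph{Bull. Lond. Math. Soc.}, 46:269--278, 2014.
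\bibitem{CX} X.~Cheng and Z.~Xu. Euclidean Gallai--Ramsey for various configurations. \emph{Discrete Comput. Geom.}, 73:1037--1052, 2025.
\bibitem{CM} M.~Clapp and W.~Marzantowicz. Essential equivariant maps and Borsuk--Ulam theorems. \emph{J. London Math. Soc.}, 61:950--960, 2000.
\bibitem{DK} V.~L. Dol'nikov and R.~N. Karasev. Dvoretzky type theorems for multivariate polynomials and sections of convex bodies. \emph{Geom. Funct. Anal.}, 21:301--318, 2011. arXiv:1009.0392.
\bibitem{EGMRSS} P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus. Euclidean Ramsey theorems. I. \emph{J. Combin. Theory Ser. A}, 14:341--363, 1973.
\bibitem{Fang} Y.~Fang, G.~Ge, Y.~Shu, Q.~Xu, Z.~Xu, and D.~Yang. Canonical Ramsey: triangles, rectangles and beyond. arXiv:2510.11638, 2025.
\bibitem{FR86} P.~Frankl and V.~R\"odl. All triangles are Ramsey. \emph{Trans. Amer. Math. Soc.}, 297:777--779, 1986.
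\bibitem{FR90} P.~Frankl and V.~R\"odl. A partition property of simplices in Euclidean space. \emph{J. Amer. Math. Soc.}, 3:1--7, 1990.
\bibitem{GSXY} G.~Ge, Y.~Shu, Z.~Xu, and W.~Yu. All simplices exhibit canonical Ramsey property. arXiv:2607.11782, 2026.
\bibitem{GST} P.~Geh\'er, A.~Sagdeev, and G.~T\'oth. Canonical theorems in geometric Ramsey theory. \emph{Comb. Theory}, 5(4), Paper~7, 2025.
\bibitem{Karamanlis} M.~Karamanlis. Simplices and regular polygonal tori in Euclidean Ramsey theory. arXiv:2105.07689, 2021.
\bibitem{Kuiper} N.~H. Kuiper. On $C^1$-isometric imbeddings. I, II. \emph{Indag. Math.}, 17:545--556, 683--689, 1955.
\bibitem{Lovasz} L.~Lov\'asz. Self-dual polytopes and the chromatic number of distance graphs on the sphere. \emph{Acta Sci. Math. (Szeged)}, 45:317--323, 1983.
\bibitem{MOW} Y.~Mao, K.~Ozeki, and Z.~Wang. Euclidean Gallai-Ramsey theory. arXiv:2209.13247, 2022.
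\bibitem{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.
\bibitem{Palvolgyi} D.~P\'alv\"olgyi. A nearcircumsphere-Ramsey theorem for solvable transitive configurations. arXiv:2608.10865, 2026.
\bibitem{Sagdeev} A.~Sagdeev. Ramsey sets are canonically Ramsey. arXiv:2611.20270, 2026.
\bibitem{Shaw} B.~R. Shaw. Cuboids are canonically Ramsey. arXiv:2603.02189, 2026.
\end{thebibliography}

\end{document}
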